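# Exotic incompressible surfaces in closed hyperbolic 4-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every closed arithmetic hyperbolic 4-manifold is shown to have a finite cover containing any prescribed number of $\pi_1$-injective surfaces which are topologically isotopic, but no two of which are related by a diffeomorphism of the cover. As an application, we obtain exotic smooth structures on the exteriors of these surfaces.

**Keywords:** hyperbolic 4-manifolds, exotic surfaces, Stein domains, bending.

## 1. Introduction

Let $M$ be a closed hyperbolic 4-manifold. We call a closed, orientable, smoothly embedded surface $\Sigma\subset M$ *incompressible* if $\pi_1(\Sigma)\to\pi_1(M)$ is injective. In dimension three, homotopic incompressible surfaces are isotopic [W]. In dimension four this fails for topological reasons, since one can tie a 2-knot into $\Sigma$. There remains the question whether the topological isotopy class of an incompressible surface determines its smooth type. Our main theorem shows that it does not, in any arithmetic commensurability class.

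**Theorem 1.1.** *Let $M_0$ be a closed arithmetic hyperbolic 4-manifold and let $n\ge1$. There is an orientable finite cover $M$ of $M_0$ containing connected incompressible surfaces $\Sigma_0,\dots,\Sigma_n$ with the following properties.*

1. *Each $\Sigma_a$ has self-intersection zero, has convex cocompact fundamental group, and has the least genus in its homology class.*
2. *Any two of the surfaces are related by a topological ambient isotopy supported in a 4-ball.*
3. *For $a\ne b$, no diffeomorphism of $M$ carries $\Sigma_a$ to $\Sigma_b$.*

**Remark 1.2.** (1) In part 3 the diffeomorphism is not required to preserve orientation or to be homotopic to the identity.

(2) The Seiberg–Witten invariants of $M$ play no role, and they vanish for some closed hyperbolic 4-manifolds [AL]. Gauge theory enters through the adjunction inequality, which we apply to a part of an infinite cover of $M$.

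(3) The cover $M$ depends on $n$. We do not obtain an infinite family in one manifold, nor an exotic smooth structure on $M$ itself.

Theorem 1.1 has the following consequence.

**Corollary 1.3.** *The compact 4-manifolds $M\setminus\operatorname{int}\nu\Sigma_a$, $0\le a\le n$, are pairwise homeomorphic and pairwise non-diffeomorphic.*

Exotic surfaces go back to Finashin, Kreck and Viro [FKV] and to the rim surgery of Fintushel and Stern [FS]. Examples in $S^4$ can be placed in a ball in any 4-manifold, but they are then null-homotopic, while rim surgery calls for non-vanishing invariants of the pair. Davis, Hayden, Huang, Ruberman and Sunukjian [DHHRS] constructed exotic closed aspherical 4-manifolds by the reflection group trick. Their manifolds are not hyperbolic. To our knowledge, no exotic pair of incompressible surfaces in a closed hyperbolic 4-manifold has appeared before.

Several ingredients of the proof have earlier sources. Our slice disks are a variant of those of Akbulut [A] and Hayden [H], and Whitehead doubling was used to produce exotic disks in [GHKP]. The idea of detecting exotic behavior by the genus of surfaces in a covering space is taken from [DHHRS]. Hyperbolic 4-manifolds modeled on knotted curves appear in Gromov, Lawson and Thurston [GLT]. Our use of bending and separability is in the spirit of Baker and Cooper [BC], and Martelli, Riolo and Slavich [MRS] embedded convex plumbings in closed hyperbolic 4-manifolds. Plumbings do not suffice for our purpose, since we need a prescribed link at the vertex.

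The paper is arranged as follows. Section 2 defines the surfaces $\Sigma_a$ in a compact 4-manifold $X$ and distinguishes them there. Section 3 realizes $X$ as a core of a complete hyperbolic manifold covering $M_0$. Section 4 passes to a finite cover and completes the proof of Theorem 1.1. Corollary 1.3 is proved in Section 5.

## 2. The surfaces $\Sigma_a$

All disks and surfaces are smooth unless stated otherwise. We write $E(D)$ for the exterior of a slice disk $D\subset B^4$.

A *genus $g$ handle* is a copy of $F^\circ\times D^2$, where $F^\circ$ is an oriented surface of genus $g$ with one boundary circle. It is attached to a framed knot along $\partial F^\circ\times D^2$. We call $F^\circ\times0$ its core and $\{pt\}\times D^2$ its cocore. Given a link $L=L_0\cup\dots\cup L_n\subset S^3$ and genera $g_0,\dots,g_n$, let $X(L)$ be the result of attaching to $B^4$ a 0-framed genus $g_i$ handle along each $L_i$. Let $\alpha_0,\dots,\alpha_n$ be the basis of $H_2(X(L))$ dual to the cocores.

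We use the following facts about Stein domains; see [G] and [GS, Chapter 11].

- **(S1)** A Stein structure extends over 1-handles, and over 2-handles attached to Legendrian knots with framing $tb-1$. The rotation numbers of these knots give a cocycle representing $c_1$. A stabilization lowers $tb$ by one and changes the rotation number by $\pm1$, with either sign available.
- **(S2)** If $S$ is a closed connected oriented surface in a Stein domain, with $[S]\ne0$ and $S\cdot S\ge0$, then $2g(S)-2\ge S\cdot S+|c_1\cdot S|$ [LM].
- **(S3)** Two Legendrian knots with linking number zero have a Legendrian band sum along any given arc, for a suitable twisting of the band. Its Thurston–Bennequin number is $tb_1+tb_2+1$.
- **(S4)** The disk cotangent bundle of a closed surface of genus $g$ is obtained from a Stein 1-handlebody by attaching one 2-handle along a Legendrian knot $\eta_g$ with $tb=2g-1$. The belt circle is a fiber of the unit cotangent bundle. A genus $g$ handle along a knot $\gamma$ amounts to $2g$ one-handles and a 2-handle along $\gamma\#\eta_g$.

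**Lemma 2.1.** *There are a link $K\cup\gamma\subset S^3$ and slice disks $D,D'$ for $K$ such that:*

*(a) $\pi_1E(D)=\pi_1E(D')=\mathbb Z$, and the doubles of $D$ and $D'$ are unknotted spheres in $S^4$;*

*(b) $\gamma$ bounds a disk in $E(D')$;*

*(c) for $g\ge1$, let $Z_g$ be the union of $E(D)$ and a 0-framed genus $g$ handle along $\gamma$. Then every connected surface in $Z_g$ having algebraic intersection $\pm1$ with the cocore has genus greater than $g$.*

*Proof.* The standard diagram of $T^2\times D^2$ is the Borromean rings $x\cup z\cup\eta$, with $x,z$ dotted and $\eta$ framed by $0$. Let $\xi,\gamma$ be two small meridians of $x$, and let $\zeta$ be a small meridian of $z$.

In the boundary $T^2\times S^1$, the curves $\xi,\gamma$ are parallel to one coordinate circle of $T^2$, and $\zeta$ is parallel to the other. Their 0-framings are the product framings. Identify $T^2\times D^2$ with the disk cotangent bundle of $T^2$. We may then take $\xi,\gamma,\zeta$ to be conormal lifts of straight circles, which are Legendrian with contact framing equal to the product framing. They miss the belt circle in (S4). Hence, in the boundary of the Stein 1-handlebody given by $x\cup z$,
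$$tb(\eta)=1,\qquad tb(\xi)=tb(\gamma)=tb(\zeta)=0 .$$

Choose disjoint spanning disks for $\eta$ and $\xi$, the first missing $x$ and the second missing $z$. Let $y$ be a Legendrian band sum of $\eta$ and $\xi$ along an arc whose interior misses both disks. Then $tb(y)=2$. Shrinking $\eta$ across its disk shows that $x\cup y$ is a Hopf link. Shrinking $\xi$ across its disk shows that $y\cup z$ is an unlink. Neither statement depends on the twisting of the band.

Consider the diagram with $x$ dotted and $y$ framed by $0$, and the diagram with $y$ dotted and $x$ framed by $0$. Both describe 4-balls. They have the same boundary, and we identify the two balls by a diffeomorphism extending the identity of the boundary. In this boundary, $z$ is a knot $J$. Since $x\cup z$ and $y\cup z$ are unlinks, the two diagrams provide slice disks $\Delta,\Delta'$ for $J$, whose exteriors are described by putting a dot on $z$. In the second diagram $\gamma$ bounds the cocore of the 2-handle $x$, so $\gamma$ bounds a disk in $E(\Delta')$.

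Let $K\subset\nu J$ be an untwisted Whitehead double of $J$. It is an unknot in the boundary of the 4-ball $\nu\Delta$, and we let $D\subset\nu\Delta$ be its standard disk. Define $D'\subset\nu\Delta'$ in the same way. Then (b) holds.

The complement of a neighborhood of $D$ in $\nu\Delta$ is a kinky handle with one double point [GS, §6.1]. Thus $E(D)$ is obtained from $E(\Delta)$ by adding a 1-handle $w$ and a 0-framed 2-handle along $\zeta\#\omega$, where $\omega$ is the null-homotopic Whitehead curve in $S^1\times S^2$. The same description applies to $E(D')$. We choose the sign of the clasp so that the double point is positive. Then $\omega$ has a Legendrian representative with $tb=1$ [G, §3].

To prove (a), consider the 5-dimensional handlebody $E(D)\times I$, where homotopic attaching circles are isotopic. The handle along $\zeta\#\omega$ cancels $z$. After that, $y$ is homotopic to the generator given by $x$, because $x\cup y$ is a Hopf link, and these two handles cancel as well. Hence $E(D)\times I\cong S^1\times B^4$. So $\pi_1E(D)=\mathbb Z$, and the double of $E(D)$ is $S^1\times S^3$. The exterior of the double of $D$ is the complement in $S^1\times S^3$ of a neighborhood of a meridian. The meridian generates $\pi_1$, so this exterior is $S^1\times B^3$ and the sphere is unknotted. The argument for $D'$ is the same, with $x$ and $y$ exchanged.

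To prove (c), note that $Z_g$ has three 2-handles, attached along $y$, $\zeta\#\omega$ and $\gamma\#\eta_g$. The group $H_2(Z_g)\cong\mathbb Z$ is generated by a class $\alpha$ which runs once over the first and third handles and not over the second. It is dual to the cocore. Since $y$ has framing $0$ and $\operatorname{lk}(y,\gamma)=0$ in the diagram, $\alpha\cdot\alpha$ equals the diagram framing of the third handle. On the other hand $\alpha\cdot\alpha=0$, because the genus $g$ handle is 0-framed in $\partial B^4$. So all three handles have framing $0$ in the diagram.

The three attaching circles have $tb=2$, $2$ and $2g$. Stabilize the first two once, and stabilize the third $2g-1$ times with the same sign each time. By (S1), $Z_g$ is Stein, and for one choice of this sign $|c_1\cdot\alpha|\ge2g-1$. By (S2), a connected surface representing $\pm\alpha$ has genus greater than $g$. ∎

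By (b), $\operatorname{lk}(K,\gamma)=0$. Fix $h\ge1$ such that $\gamma$ bounds a surface of genus $h$ in $E(D)$.

**Definition 2.2.** Take $n$ copies of $K\cup\gamma$ and form the connected sum of the copies of $K$. This gives a link
$$L=K_n\cup\gamma_1\cup\dots\cup\gamma_n .$$
For $0\le a\le n$, let $D_a$ be the boundary sum of $n$ disks, using $D'$ in the first $a$ summands and $D$ in the others.

Choose a 3-ball meeting $L$ in a trivial tangle with one arc from each component, and let $T$ be the complementary tangle. The double of $T$ is a link
$$\widehat L=\widehat K\cup\widehat\gamma_1\cup\dots\cup\widehat\gamma_n ,$$
the sum of $L$ and its mirror image along the chosen ball. Let $\widehat D_a$ be the boundary sum of $D_a$ and the mirror image of $D_n$. Finally, let
$$\Sigma_a\subset X(\widehat L)$$
be the union of $\widehat D_a$ and the core of the handle along $\widehat K$. It is a closed surface of genus $g_0$ representing $\alpha_0$.

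**Proposition 2.3.** *Suppose that $g_i\ge h$ for all $i$.*

*(a) The surfaces $\Sigma_a$ are related by topological ambient isotopies supported in $B^4$.*

*(b) For $1\le i\le n$, the class $\alpha_i$ is represented by a connected surface of genus $g_i$ disjoint from $\Sigma_a$ if and only if $i\le a$.*

*Proof.* (a) By Lemma 2.1(a) and van Kampen's theorem, $\pi_1E(\widehat D_a)=\mathbb Z$. Conway and Powell [CP] proved that two slice disks for the same knot, both with group $\mathbb Z$, are topologically ambiently isotopic relative to $\partial B^4$.

(b) If $i\le a$, then Lemma 2.1(b) gives disks for $\gamma_i$ and its mirror image. Their boundary sum is a disk for $\widehat\gamma_i$ disjoint from $\widehat D_a$. Its union with the core of the $i$-th handle is the required surface.

Now let $i>a$. We shall embed $X(\widehat L)\setminus\nu\Sigma_a$ in $Z_{g_i}$, carrying the cocore of the $i$-th handle to the cocore in $Z_{g_i}$. Lemma 2.1(c) then finishes the proof.

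*Step 1: removing the mirror image.* Write $B^4=B_1\natural B_2$ according to Definition 2.2. The ball $B_2$ contains the mirror image of $D_n$, together with disjoint disks for the mirror images of all the $\gamma_j$. Glue a reflected copy of $B_2$, with these disks, along the hemisphere $\partial B_2\cap\partial B^4$, and add a collar.

The result is a larger 4-ball. The region between the two boundary spheres contains a concordance from $\widehat L$ to $L$. Thickening this concordance gives an embedding $X(\widehat L)\subset X(L)$. Under this embedding, $\Sigma_a$ is the union of the core of the handle along $K_n$ and the disk $D_a\#S$, where $S$ is the double of the mirror image of $D_n$. The sphere $S$ is unknotted by Lemma 2.1(a). We may therefore replace $D_a\#S$ by $D_a$.

*Step 2: removing the other summands.* Apply the same doubling to each summand $j\ne i$ of $D_a$, starting from the ends of the chain of summands. In the reflected copy, use the reflected slice disk for $K$, and a surface of genus $g_j$ for $\gamma_j$ disjoint from that disk. Such a surface exists because $g_j\ge h$. Its neighborhood is a 0-framed genus $g_j$ handle along $\gamma_j$.

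We obtain an embedding $X(L)\subset X(K\cup\gamma)$, where the remaining handles have genera $g_0$ and $g_i$. Since $i>a$, and the doubles are again unknotted, $\Sigma_a$ becomes the surface $\Sigma=D\cup F^\circ$. Here $F^\circ$ is the core of the handle along $K$.

*Step 3: removing the handle along $K$.* The exterior of $\Sigma$ in $X(K\cup\gamma)$ is the union of $Z_{g_i}$ and $F^\circ\times I\times S^1$, where $S^1$ is the meridian of $\Sigma$. Because the framing is zero, the attaching region is $A\times S^1$, where $A$ is a collar of the boundary of a disk $D^+$, and $D^+\times S^1\subset\partial Z_{g_i}$ is a solid torus.

Embed $F^\circ\times I$ in the 3-ball $D^+\times[0,1]$ so that it meets the boundary in $A\times0$. Taking the product with $S^1$ embeds the exterior of $\Sigma$ in the union of $Z_{g_i}$ and a collar on $D^+\times S^1$. This union is diffeomorphic to $Z_{g_i}$.

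None of the three steps changes the cocore of the $i$-th handle. ∎

## 3. Proof of Theorem 1.1: a hyperbolic structure

Write $M_0=\mathbb H^4/\Gamma$. Since the dimension is even, we may pass to a subgroup of finite index and assume that $\Gamma\subset SO_0(q;\mathcal O_k)$. Here $q$ is an anisotropic quadratic form of signature $(4,1)$ over a totally real field $k$, whose other conjugates are definite [Mo, §6.4]. By [BHW] and [HW], we may also assume:

**(R)** *Every convex cocompact subgroup of $\Gamma$ is separable, and is a retract of a subgroup of finite index.*

Call a totally geodesic subspace $U\subset\mathbb H^4$ *rational* if its linear span is defined over $k$. Rational points are dense. Let $\Gamma_U$ be the group of elements of $\Gamma$ which act trivially on the orthogonal complement of the span of $U$. If $U$ is rational, then $\Gamma_U$ acts cocompactly on $U$.

The goal of this section is the following.

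**Proposition 3.1.** *There are genera $g_0,\dots,g_n\ge h$, a convex cocompact subgroup $H\subset\Gamma$, and an embedding of $X=X(\widehat L)$ in $N=\mathbb H^4/H$ such that:*

*(a) $X\to N$ is a homotopy equivalence, and $H=H_0*\dots*H_n$, where $H_i$ is a convex cocompact surface group of genus $g_i$ carrying $\alpha_i$;*

*(b) $H_0$ has trivial centralizer in $\operatorname{Isom}(\mathbb H^4)$;*

*(c) for any compact sets $C_0\subset\operatorname{int}X$ and $C_1\subset N$, there is a diffeomorphism of $N$, isotopic to the identity, which fixes $C_0$ pointwise and carries $C_1$ into $\operatorname{int}X$.*

We begin with a local model. Fix a rational hyperplane $P$ and a rational point $o\in P$. Use coordinates $(u,t)\in P\times\mathbb R$, where $u$ is the orthogonal projection to $P$ and $t$ is the signed distance from $P$. Put $|u|=d(u,o)$. Let $\ell_p$ be the geodesic perpendicular to $P$ at $p$. The hyperboloid model gives
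$$\sinh d\big((u,t),\ell_p\big)=\cosh t\,\sinh d(u,p),\tag{3.1}$$
$$\sinh^2\frac{d\big((u,t),(u',t')\big)}2=\sinh^2\frac{t-t'}2+\cosh t\cosh t'\,\sinh^2\frac{d(u,u')}2 .\tag{3.2}$$

Choose disjoint, properly embedded, piecewise geodesic lines $c_0,\dots,c_n\subset P$ as follows. Each has finitely many vertices, at least two, and all vertices are rational and lie in $\{|u|<1\}$. In $\{|u|\ge1\}$ the lines consist of $2n+2$ distinct rays, lying on rational geodesics through $o$ and pointing away from $o$. Their union $c$ meets $\{|u|\le2\}$ in the tangle $T$, with $c_0$ corresponding to $K_n$. We also arrange that the vertices of $c_0$ are not coplanar. Set
$$S=c\times\mathbb R,\qquad B=\{|u|\le2,\ |t|\le1\},\qquad B^0=\{|u|\le1,\ t=0\}.$$
Then $B$ is a 4-ball and $S\cap\partial B=\widehat L$.

Each $c_i\times\mathbb R$ is a copy of $\mathbb H^2$ bent along the lines over the vertices of $c_i$. Let $\tau$ be a star of geodesic segments joining $o$ to the first vertex of each $c_i$. Let $Y_\infty$ be the abstract union of $\tau$ and the $n+1$ copies of $\mathbb H^2$, with its path metric. Write $\varphi:Y_\infty\to\mathbb H^4$ for the natural map, which is 1-Lipschitz.

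**Lemma 3.2.** *(a) There is a constant $C$ such that $\varphi$ decreases distances by at most $C$. The same holds for a plane bent along one line through any of the angles occurring in $S$.*

*(b) Let $\chi$ be a smooth function which vanishes on $[0,1]$ and is positive on $(1,\infty)$, and put*
$$V_0=\chi(|u|)\,\partial_{|u|}+t\,\partial_t .$$
*At each point outside $S\cup B^0$, the vector $V_0$ makes an obtuse angle with every shortest geodesic to $S$. Moreover, $V_0$ points out of $B$ along $\partial B$.*

*Proof.* (a) Parametrize $c_i$ by arc length. It is embedded, has finitely many vertices, and has distinct ideal endpoints. Hence there is $\kappa\in(0,1]$ with
$$\sinh\tfrac12d(c_i(s),c_i(s'))\ge\kappa\sinh\tfrac12|s-s'| .$$
Formula (3.2) also holds in $\mathbb H^2$, so the same inequality holds for $\varphi$ on the $i$-th plane. This proves the claim for two points on one plane, and also for a plane with one bend. Different planes have disjoint closures in $\overline{\mathbb H^4}$, so a geodesic joining two of them passes within a bounded distance of $o$. This proves the claim in general.

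(b) By (3.1), a shortest geodesic from $(u,t)$ to $S$ ends on $\ell_p$, where $p$ is a point of $c$ nearest to $u$. We must show that $V_0$ strictly increases the right side of (3.1).

The term $t\partial_t$ does so when $t\ne0$. The radial term does so when $|u|>1$. Indeed, either $|p|\le1<|u|$, or $p$ is the foot of the perpendicular from $u$ to a ray through $o$. In both cases the triangle $oup$ has an acute or zero angle at $u$. Each term vanishes where it is not positive. The last assertion is clear. ∎

Next we close up the model.

**Lemma 3.3.** *For every $R>0$ there are closed oriented hyperbolic surfaces $F_0,\dots,F_n$, a space $Y=\tau\cup F_0\cup\dots\cup F_n$, and a map $f:Y\to\mathbb H^4/\Gamma$ with the following properties. Write $\tilde f:\widetilde Y\to\mathbb H^4$ for a suitable lift.*

*(a) On $F_i$, the map $f$ is a totally geodesic immersion away from finitely many disjoint simple closed geodesics. Along these it is bent through angles occurring in $S$.*

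*(b) For some $R'\ge2R$, the union $\mathcal D$ of $\tau$ and the disks of radius $R'$ about its endpoints in $Y_\infty$ is identified with a subset of $\widetilde Y$. This subset is disjoint from its deck translates, and $\tilde f=\varphi$ on it.*

*(c) Every ball of radius $R$ in $\widetilde Y$ either lies in a translate of $\mathcal D$, or misses all lifts of $\tau$ and meets at most one bending line.*

*(d) After the bends are rounded, each $F_i$ has trivial normal bundle.*

*Proof.* We treat one line $c_i$ at a time. Let its vertices be $p_1,\dots,p_l$, and put $\ell_j=\ell_{p_j}$. Let $\Pi_0,\dots,\Pi_l$ be the planes containing the flat pieces of $c_i\times\mathbb R$, so that $\ell_j\subset\Pi_{j-1}\cap\Pi_j$. All these subspaces are rational. A generator $t_j$ of $\Gamma_{\ell_j}$ lies in both $\Gamma_{\Pi_{j-1}}$ and $\Gamma_{\Pi_j}$.

Let $L_1,\dots,L_l$ be the corresponding lines in the model plane $\mathbb H^2$, and let $\tilde p\in L_1$ be the endpoint of $\tau$. These lines are pairwise ultraparallel. We can therefore choose $R'\ge2R$ such that every disk of radius $R$ meeting two of them lies within $R'$ of $\tilde p$. Take the same $R'$ for all $i$. Let $\Lambda$ be the length of $c_i$ from $p_1$ to $p_l$, and put $\rho=10(R'+\Lambda)$.

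Choose a large integer $m$. Put $G_j=\langle t_j^m,t_{j+1}^m\rangle$ for $0<j<l$, and put $G_0=\langle t_1^m\rangle$, $G_l=\langle t_l^m\rangle$. By ping-pong, for $0<j<l$ the convex core of $\Pi_j/G_j$ is a pair of pants, two of whose boundary curves are covered by $\ell_j$ and $\ell_{j+1}$. For $m$ large, each $t_j^m$ has translation length greater than $\rho$. Also, any two distinct lines in $G_j\cdot\{\ell_j,\ell_{j+1}\}$ at distance at most $\rho$ form a translate of the pair $\{\ell_j,\ell_{j+1}\}$.

By Scott's theorem [S], there is a subgroup $A_j\supset G_j$ of finite index in $\Gamma_{\Pi_j}$ such that the $\rho$-neighborhood of the convex core embeds in the closed surface $\Pi_j/A_j$. Hence:

$(*)$ For $0<j<l$, two distinct lines in $A_j\cdot\{\ell_j,\ell_{j+1}\}$ at distance at most $\rho$ form a translate of $\{\ell_j,\ell_{j+1}\}$. For $j=0$ or $l$, distinct translates of the one bending line in $\Pi_j$ are more than $\rho$ apart.

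Orient the planes $\Pi_j$ compatibly with $c_i\times\mathbb R$. Both $\Pi_{j-1}/A_{j-1}$ and $\Pi_j/A_j$ contain the simple closed geodesic $\ell_j/\langle t_j^m\rangle$. Cut both surfaces along it, and glue the left side in each to the right side in the other. Do this for every $j$. Let $F_i$ be the component containing the image of the segment of $c_i$ from $p_1$ to $p_l$, and attach $\tau$ at the image of $p_1$. The maps to $\mathbb H^4/\Gamma$ agree along the cuts, so they define $f$. One bend over $\ell_j$ joins the two half-planes occurring in $S$, and the other joins the opposite half-planes. This proves (a).

Identify $\widetilde F_i$ with the model plane along a lift of this segment. We claim that $L_1,\dots,L_l$ are the only bending lines which can come within $3R'$ of $\tilde p$. Otherwise some other bending line does so and borders one of the flat pieces met by the segment or adjacent to its ends. If $0<j<l$, its image in $\Pi_j$ is within $\rho$ of both $\ell_j$ and $\ell_{j+1}$. By $(*)$ it is then a translate of each of them, although they lie in different $A_j$-orbits. If $j=0$ or $l$, it contradicts $(*)$ directly.

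It follows that $\tilde f=\varphi$ on the disk of radius $3R'$ about $\tilde p$. A deck transformation of $\widetilde F_i$ moving $\tilde p$ by at most $2R'$ must preserve $L_1$, because the $L_j$ cover distinct curves. Its translation length is less than $\rho$, so it is trivial. This proves (b).

A ball of radius $R$ meeting a lift of $\tau$ lies in a translate of $\mathcal D$. If a ball of radius $R$ in $\widetilde F_i$ meets two bending lines, it meets two which border a common flat piece. By $(*)$, these form a deck translate of some pair $L_j,L_{j+1}$. The choice of $R'$ now gives (c).

For (d), recall that $A_j$ acts trivially on the orthogonal complement of the span of $\Pi_j$. Any unit vector $v_j$ in that complement therefore defines a normal field on $\Pi_j/A_j$. Let $r_j$ be the bending rotation about $\ell_j$ which takes $\Pi_{j-1}$ to $\Pi_j$. The one-parameter group of rotations leading to $r_j$ commutes with $t_j$. Choose the vectors successively so that $v_j=r_jv_{j-1}$. The resulting fields extend across both rounded bends over $\ell_j$, and give a nowhere zero normal field on $F_i$. ∎

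*Proof of Proposition 3.1.* Apply Lemma 3.3 with $R$ large. By that lemma and Lemma 3.2(a), $\tilde f$ is 1-Lipschitz and decreases the length of each geodesic segment of length at most $R$ by at most $C$, as measured between its endpoints. The local-to-global principle for quasi-geodesics [CDP, Chapter 3] shows that, for $R$ sufficiently large, $\tilde f$ is a quasi-isometric embedding with constants independent of $R$.

Thus $f_*$ is injective, and its image $H=H_0*\dots*H_n$ is convex cocompact, as are the factors $H_i=f_*\pi_1(F_i)$. Let $\Xi\subset\mathbb H^4$ be the union of the images of all lifts of the $F_i$. It is $Q$-quasiconvex, with $Q$ independent of $R$.

Choose $d_0$ so that $d_0>Q$, $\tanh(d_0-Q)>\cos(\pi/4)$ and $d_0>\operatorname{diam}B$. Enlarge $R$ so that two points of $\widetilde Y$, or of $Y_\infty$, are less than $R$ apart whenever their images are within $4d_0$. By Lemma 3.3(b) and (c), we obtain the following.

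- The map $\tilde f$ is injective on the union of the lifts of the $F_i$.
- The $H$-translates of $B$ are disjoint.
- The distance functions to $\Xi$ and to $S$ agree near $B$.

In particular, $B$ and $F=F_0\sqcup\dots\sqcup F_n$ embed in $N$, with $F\cap B=S\cap B$. Each $F_i$ contains an embedded disk of radius $R'$, so its genus $g_i$ is at least $h$ when $R$ is large.

Let $\delta>0$ be small, and put
$$X=B\cup\{x\in N: d(x,F)\le\delta\}.$$
After rounding corners, $X$ is the ball $B$ with genus $g_i$ handles attached along $\widehat L$. Each component of $S\cap B$ is a disk, and $F_i$ has trivial normal bundle, so the framings are zero. Hence $X\cong X(\widehat L)$. The inclusion $X\to N$ is an isomorphism on $\pi_1$ and both spaces are aspherical. This proves (a).

For (b), an isometry centralizing $H_0$ preserves each line $\ell_p$ over a vertex $p$ of $c_0$, together with its orientation. It therefore fixes the feet of their common perpendiculars, which are the vertices, and so it fixes these lines pointwise. The vertices are not coplanar, so the lines span $\mathbb H^4$, and the isometry is the identity.

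For (c) we use the method of Grove and Shiohama [GrS]. Call a vector at $x\notin\Xi$ *outward* if it makes an obtuse angle with every shortest geodesic from $x$ to $\Xi$. We claim that an outward vector exists at every $x\notin\Xi\cup H\cdot B^0$. Put $d=d(x,\Xi)$.

Suppose first that $d\ge d_0$. Let $y,y'$ be two nearest points of $\Xi$, subtending an angle $\theta$ at $x$. The midpoint of $[y,y']$ has distance at least $d-Q$ from $x$. Hence $\cos(\theta/2)\ge\tanh(d-Q)$, and $\theta<\pi/2$. The direction away from any one nearest point is thus outward.

Suppose next that $d<d_0$. All nearest points come from a single ball of radius $R$ in $\widetilde Y$, centered at one of them. If this ball lies in a translate of $\mathcal D$, then they are the nearest points on the corresponding translate of $S$, and Lemma 3.2(b) applies. Otherwise its image is the union of at most two convex sets having a common point $y_0$. Each nearest point $y$ is the point of one of these sets closest to $x$. So either $y=y_0$, or the triangle $xyy_0$ has angle at least $\pi/2$ at $y$. In both cases the direction away from $y_0$ is outward. This proves the claim.

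Being outward is an open and convex condition. A partition of unity gives a bounded outward vector field $V$ on $N\setminus(F\cup B^0)$, equal to $V_0$ along $\partial B\cap\{d(\cdot,F)\ge\delta\}$. By the first variation formula, $d(\cdot,F)$ increases along $V$, at a rate bounded below on compact sets.

Let $\beta:N\to[0,1]$ be a smooth function which vanishes near $C_0\cup F\cup B^0$ and equals $1$ near $N\setminus\operatorname{int}X$. The flow of $-\beta V$ fixes $C_0$, and it enters $\operatorname{int}X$ at every point of $\partial X$. The sublevel sets of $d(\cdot,F)$ are compact, so every trajectory reaches $\operatorname{int}X$ in finite time and then stays there. The flow for a sufficiently long time carries $C_1$ into $\operatorname{int}X$. ∎

## 4. Proof of Theorem 1.1: the finite cover

Take $H$, $N$ and $X$ from Proposition 3.1, and regard the surfaces $\Sigma_a\subset\operatorname{int}X$ as surfaces in $N$. Each has fundamental group $H_0$. Propositions 2.3(b) and 3.1(c) give
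$$a=\#\big\{i\ge1:\ \alpha_i\text{ is represented by a connected surface of genus }g_i\text{ in }N\setminus\Sigma_a\big\}.\tag{4.1}$$
Indeed, any such surface can be pushed into $X$ by a diffeomorphism which fixes $\Sigma_a$ and is isotopic to the identity.

**Lemma 4.1.** *There is a subgroup $\Gamma'\subset\Gamma$ of finite index, containing $H$, such that:*

*(a) $X$ embeds in $M=\mathbb H^4/\Gamma'$;*

*(b) $\Gamma'$ retracts onto $H$;*

*(c) every isometry of $\mathbb H^4$ which normalizes $\Gamma'$ and $H_0$ also normalizes $H$.*

*Proof.* Properties (a) and (b) can be arranged by (R), and they persist in smaller subgroups containing $H$.

Let $\mathcal N$ be the normalizer of $H_0$ in $\operatorname{Isom}(\mathbb H^4)$. It is closed, and its identity component centralizes $H_0$. By Proposition 3.1(b) it is discrete. It preserves the convex hull of the limit set of $H_0$, on which $H_0$ acts cocompactly. Hence $\mathcal N/H_0$ is finite.

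For each coset representative $\theta$ with $\theta H\theta^{-1}\not\subset H$, choose an element of $\theta H\theta^{-1}\setminus H$. By separability, we may choose $\Gamma'$ to omit these finitely many elements. Now suppose that $\theta\in\mathcal N$ normalizes $\Gamma'$. Then $\theta H\theta^{-1}\subset\Gamma'$, and so $\theta H\theta^{-1}\subset H$. The same applies to $\theta^{-1}$, which proves (c). ∎

We now regard the $\Sigma_a$ as surfaces in $M$. They are incompressible, with convex cocompact group $H_0$ and self-intersection zero.

The retraction $\Gamma'\to H\to H_0$ gives a map from $M$ to a surface of genus $g_0$ which has degree one on $\Sigma_a$. Every connected surface homologous to $\Sigma_a$ therefore has genus at least $g_0$. This proves part 1. Part 2 follows from Proposition 2.3(a), by extending the isotopies by the identity.

For part 3, let $\psi$ be a diffeomorphism of $M$ with $\psi(\Sigma_a)=\Sigma_b$. Each of these surfaces has a lift to $\mathbb H^4$ which projects to its copy in $X\subset N$, and whose stabilizer in $\Gamma'$ is $H_0$. Choose a lift $\tilde\psi$ carrying the first of these to the second. The induced automorphism of $\Gamma'$ preserves $H_0$. By Mostow rigidity it is conjugation by an isometry, and by Lemma 4.1(c) it preserves $H$. Hence $\tilde\psi$ descends to a diffeomorphism $\bar\psi$ of $N$ carrying $\Sigma_a$ to $\Sigma_b$.

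By the Kurosh subgroup theorem, an automorphism of $H_0*\dots*H_n$ permutes the conjugacy classes of the factors. Here it preserves that of $H_0$. Consequently $\bar\psi$ permutes $\alpha_1,\dots,\alpha_n$ up to sign, and it can send $\alpha_i$ to $\pm\alpha_j$ only if $g_i=g_j$. The right side of (4.1) is therefore the same for $\Sigma_a$ and $\Sigma_b$, and $a=b$. This completes the proof of Theorem 1.1. ∎

## 5. Application: exotic exteriors

*Proof of Corollary 1.3.* Theorem 1.1(2) gives a homeomorphism of $M$ carrying $\Sigma_a$ to $\Sigma_b$. By uniqueness of normal bundles for locally flat surfaces [FQ, §9.3], the exteriors are homeomorphic.

Suppose that the exteriors of $\Sigma_a$ and $\Sigma_b$ are diffeomorphic. Their boundaries are $\Sigma_a\times S^1$ and $\Sigma_b\times S^1$, and the surfaces have genus at least two. By [W], the boundary diffeomorphism is isotopic to a fiber-preserving one. Since $\operatorname{Diff}(S^1)$ deformation retracts to $O(2)$, we may further assume that it is orthogonal on each fiber. It then extends over the normal disk bundles and preserves their zero sections. We obtain a diffeomorphism of $M$ carrying $\Sigma_a$ to $\Sigma_b$, so $a=b$ by Theorem 1.1(3). ∎
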